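# The rainbow Erdős matching conjecture for large ground sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k\ge3$ and all $n\ge n_0(k)$, we prove the rainbow matching conjecture of Aharoni–Howard and Huang–Loh–Sudakov, for every matching size up to a perfect matching. We determine the extremal systems and prove a sharp Hilton–Milner-type strengthening. The same method proves the Özkahya–Young conjecture on the anti-Ramsey number of non-perfect matchings for $n\ge n_0(k)$.

## 1. Introduction

Fix $k\ge 3$ and let $V=[n]$, where $n\ge kt$. A *system* is a list $F_1,\dots,F_t\subseteq\binom Vk$. A *rainbow matching* is a choice of pairwise disjoint edges $e_i\in F_i$, one for each $i$. We write $\nu(F)$ for the matching number of $F$.

Two families have no matching of size $t$:

- the *cover* $\mathcal C(S)$, consisting of all $k$-sets that meet a given $(t-1)$-set $S$;
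- the *clique* $\mathcal K(U)=\binom Uk$, where $|U|=kt-1$.

We call these families *templates*. Put
$$b(n,r)=\binom nk-\binom{n-r}k,\qquad M(n,t)=\max\left\{b(n,t-1),\binom{kt-1}k\right\}.$$

**Conjecture** (Aharoni–Howard [1]; Huang–Loh–Sudakov [10]). *If $|F_i|>M(n,t)$ for every $i$, then the system has a rainbow matching.*

### Previous results

The conjecture is known in the following ranges:

- $n>3k^2t$ (Huang, Loh and Sudakov [10]);
- $n\ge Ckt$ for an absolute constant $C$ (Keevash, Lifshitz, Long and Minzer [11]);
- $n>3ekt$ with $t$ large (Kupavskii [12]);
- $n>2kt$ with $t\ge t_0(k)$ (Lu, Wang and Yu [13]), with a Hilton–Milner version in the same range [14];
- $k=3$ with $n$ large (Gao, Lu, Ma and Yu [7]).

The case $F_1=\dots=F_t$ is the Erdős Matching Conjecture. Chi, Sun and Wang [2] recently proved it for $t\ge t_0(k)$, together with stability and Hilton–Milner refinements for a single family. To my knowledge, the rainbow conjecture has remained open in the range $kt<n\le2kt$ for every $k\ge4$. This range contains the transition between the two templates.

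### New results

**Theorem 1.** *Let $k\ge3$, $n\ge n_0(k)$ and $2\le t\le n/k$. If $|F_i|\ge M(n,t)$ for every $i$, then either there is a rainbow matching or all the $F_i$ equal the same template.*

Thus, for each $k$, the conjecture holds for all but at most finitely many pairs $(n,t)$.

Call a system *trivial* if a single template contains all its families. Define
$$h(n,t)=b(n,t-1)-\binom{n-t+1-k}{k-1}+1,$$
$$g(n,t)=\binom{kt-2}k+\max\left\{\binom{kt-2}{k-1}-\binom{kt-k-1}{k-1}+n-kt+1,\ (n-kt+2)\binom{kt-3}{k-2}\right\}.$$

**Theorem 2.** *Let $k\ge3$, $n\ge n_0(k)$ and $2\le t\le n/k$. Every non-trivial system without a rainbow matching satisfies*
$$\min_i|F_i|\le\max\{g(n,t),h(n,t)\}.$$

The bound is attained by taking all $F_i$ equal to one of the following known families.

- For $h$, take a $k$-set $E$ disjoint from $[t-1]$, all $k$-sets meeting $[t-2]$, and all $k$-sets that contain $t-1$ and meet $E$.
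- For $g$, take $\binom{[kt-2]}k$ and give each remaining vertex a link in $\binom{[kt-2]}{k-1}$. Either every link is the full star of the vertex $1$, or one link consists of all sets meeting $[k-1]$ and the others are $\{[k-1]\}$.

Our last result concerns colourings. Let $\operatorname{ar}(n,k,t)$ be the least $c$ such that every colouring of $\binom Vk$ using exactly $c$ colours contains $t$ disjoint edges of distinct colours.

Özkahya and Young [16] conjectured that, for $t\ge3$ and $n>kt$, this number is two more than the Turán number of a matching of size $t-1$. Frankl and Kupavskii [5] proved this for $n\ge kt+(t-1)(k-1)$. Guo, Lu and Peng [9] proved it for $k=3$ and large $n$, and also determined $\operatorname{ar}(3t,3,t)$ for large $t$.

Let $c_k$ be the largest number of colours in a colouring of the non-empty proper subsets of $[k+1]$ such that every partition of $[k+1]$ into at least two parts has two parts of the same colour.

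**Theorem 3.** *Let $k\ge3$, $n\ge n_0(k)$ and $3\le t\le n/k$. Then*
$$\operatorname{ar}(n,k,t)=\begin{cases}M(n,t-1)+2,&n>kt,\\ M(n,t-1)+c_k+1,&n=kt.\end{cases}$$

The first line is the Özkahya–Young conjecture. The second reduces the perfect matching case to a finite problem depending only on $k$. We do not evaluate $c_k$ or estimate $n_0(k)$.

### Method

We follow the plan of Guo and Lu [8], which builds on Frankl [4]. They shift a single family without destroying its non-triviality, find a clique on $kt-2$ vertices, and bound the cross-intersecting links of the remaining vertices.

For systems there are two further difficulties. First, different families could resemble different templates, or no template at all. Section 4 excludes this by combining the single-family theorem of [2] with a rounding lemma.

Second, the families need not share a clique. Section 5 replaces the clique by a set of *heavy* vertices, on which partial rainbow matchings can always be completed. A weighting argument shows that this set is large enough.

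## 2. Tools

Asymptotic notation refers to sequences with $n\to\infty$ and $k$ fixed. We pass to subsequences freely. The first quoted result is from a recent preprint.

**Theorem A** (Chi, Sun and Wang [2, Section 1.2 and Proposition 9.1]). *Let $s\to\infty$ and $n\ge k(s+1)$, and let $F\subseteq\binom{[n]}k$ satisfy $\nu(F)\le s$. Then $|F|\le M(n,s+1)$ for large $s$. If also $n/s$ is bounded and $|F|\ge M(n,s+1)-o(n^k)$, then $F$ differs in $o(n^k)$ edges from some $\mathcal C(S)$ with $|S|=s$ or some $\mathcal K(U)$ with $|U|=k(s+1)-1$.*

Two families are *cross-intersecting* if every member of one meets every member of the other.

**Theorem B** (Mörs [15]; Füredi [6]). *Let $m>2k$. If $A,B\subseteq\binom{[m]}k$ are cross-intersecting and each has more than $\binom{m-1}{k-1}-\binom{m-k-1}{k-1}+1$ members, then some vertex belongs to every member of $A\cup B$.*

**Theorem C** (Shi, Frankl and Qian [17]). *Let $m\ge2\ell$ and $r\ge2$. If $A_1,\dots,A_r\subseteq\binom{[m]}\ell$ are non-empty and pairwise cross-intersecting, then*
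$$\sum_j|A_j|\le\max\left\{\binom m\ell-\binom{m-\ell}\ell+r-1,\ r\binom{m-1}{\ell-1}\right\}.$$

**The transition.** If $t/n\to x$, the cover and the clique have limiting densities $1-(1-x)^k$ and $(kx)^k$. Their ratio is strictly decreasing on $(0,1/k]$ and is less than $1$ at $x=1/k$. It exceeds $1$ at $x=1/(k+\frac12)$, because $(k+\frac12)^k-(k-\frac12)^k>k^k$. So the densities agree at a unique point $\beta$, and
$$k<1/\beta<k+\tfrac12. \tag{1}$$
The cover is larger for $x<\beta$, and the clique is larger for $x>\beta$.

**Shifting.** For $u<v$, the shift $\sigma_{uv}$ replaces $v$ by $u$ in each edge containing $v$ but not $u$, unless the resulting set is already an edge. It preserves size. Applied to all families of a system at once, it does not create a rainbow matching [10].

A family is *shifted* if every shift fixes it. A shifted family is closed under decreasing the elements of an edge. Considering each pair of sets exchanged by the transposition $(u\,v)$ gives
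$$|\sigma_{uv}F\,\triangle\,\sigma_{uv}G|\le|F\triangle G|. \tag{2}$$

We also need a weak form of a theorem of Daykin and Häggkvist [3].

**Lemma 4.** *Fix $r$. Suppose an $r$-partite $r$-graph has parts of size $p\to\infty$, and each vertex lies in only $o(p^{r-1})$ transversals that are not edges. Then it has a perfect matching.*

*Proof.* Partition the vertices into $p$ transversals, as many as possible of which are edges. Suppose one of them, $f_0$, is not an edge. Choose distinct other members $f_1,\dots,f_{r-1}$ of the partition at random.

For $j\in\mathbb Z_r$, let $f'_j$ take its vertex in part $\ell$ from $f_{j+\ell}$. Each $f'_j$ is uniformly distributed on $(1-o(1))p^{r-1}$ transversals through a fixed vertex of $f_0$. So with probability $1-o(1)$ all the $f'_j$ are edges. Replacing the $f_j$ by the $f'_j$ contradicts maximality. ∎

## 3. Small matchings

For small $t$, a degree induction in the style of [10] suffices. We use the identities
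$$h(n,t)=b(n,t-2)+h(n-t+2,2),\qquad h(n,t)=\binom{n-1}{k-1}+h(n-1,t-1). \tag{3}$$
Note that $h(m,2)$ is the bound in Theorem B.

**Lemma 5.** *There is $C_k$ with the following property. Let $t\ge2$ and $n\ge C_kt$. If $|F_i|>h(n,t)$ for all $i$ and there is no rainbow matching, then one $(t-1)$-set meets all edges of all the $F_i$.*

*Proof.* We use induction on $t$. The case $t=2$ is Theorem B.

Let $t\ge3$ and fix $i$. The other $t-1$ families each have more than $b(n,t-2)\ge h(n,t-1)$ edges. No $(t-2)$-set covers them, so by induction they have a rainbow matching. Every edge of $F_i$ meets this matching. Hence, if $C_k$ is large, some vertex $v$ has degree in $F_i$ at least
$$\frac{b(n,t-2)}{kt}\ge\frac1{3k}\binom{n-t+2}{k-1}>kt\,n^{k-2}.$$

A rainbow matching of the other families that avoids $v$ could be extended by an edge of $F_i$ through $v$. So there is no such matching. By (3), we may apply induction to those families with $v$ deleted. This gives a $(t-1)$-set $S_i\ni v$ covering every $F_j$ with $j\ne i$.

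A family covered by two different $(t-1)$-sets has at most
$$\binom nk-2\binom{n-t+1}k+\binom{n-t}k=b(n,t-1)-\binom{n-t}{k-1}<h(n,t)$$
edges. Any two of the sets $S_i$ cover a common third family, so they all coincide. ∎

## 4. Shifting towards a common template

In Sections 4 and 5 we assume
$$t/n\to x\in(0,1/k],\qquad \min_i|F_i|\ge M(n,t)-o(n^k). \tag{4}$$
The system is *close* to a template $T$ if $\sum_i|F_i\triangle T|=o(n^{k+1})$. Put $L=\lceil n^{2/3}\rceil$.

**Lemma 6 (rounding).** *Let $n$ be large and let every $F_i$ be shifted. Suppose there are random edges $e_i\in F_i$, all disjoint from $[L]$, such that each vertex $v$ has load $\sum_i\Pr(v\in e_i)\le1$. Then there is a rainbow matching.*

*Proof.* Choose the $e_i$ independently, and let $Y_j=\sum_i|e_i\cap[j]|$. For $j\le L$ we have $Y_j=0$. For $j>L$ we have $\mathbb EY_j\le j-L$, so Hoeffding's inequality gives
$$\Pr(Y_j>j)\le\exp\bigl(-2L^2/(k^2t)\bigr)=o(1/n).$$
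Fix an outcome with $Y_j\le j$ for all $j$.

List the $kt$ pairs $(v,i)$ with $v\in e_i$ in non-decreasing order of $v$. In $e_i$, replace $v$ by the position of $(v,i)$ in this list. That position is at most $Y_v\le v$, so the new set belongs to $F_i$. The new sets are pairwise disjoint. ∎

**Proposition 7.** *A shifted system satisfying (4) and having no rainbow matching is close to a template, along a subsequence.*

*Proof.* If $x=1/k$, then the clique and all the $F_i$ each omit only $o(n^k)$ sets, and we are done. Assume $x<1/k$.

*Step 1: almost every family resembles some template.* The limiting density of $M(n,t)$ is strictly increasing in $x$. So Theorem A gives $\min_i\nu(F_i)\ge(1-o(1))t$.

Take a maximum matching of $F_i$ and discard its edges meeting $[L]$. Let $\mu_i$ be the uniform distribution on the remaining edges. It puts load at most $1/(\nu(F_i)-L)\le(1+o(1))/t$ on each vertex.

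Fix $\gamma>0$. If at least $\gamma t$ indices had $\nu(F_i)\ge(1+\gamma)t$, every load would be at most
$$1-\gamma+\frac\gamma{1+\gamma}+o(1)<1,$$
contrary to Lemma 6. Hence there is $s=(1+o(1))t$ such that $\nu(F_i)\le s$ for all but $o(t)$ indices.

By Theorem A, each of these families is within $o(n^k)$ edges of a template. The error is uniform in $i$, since the theorem can be applied to the worst index for each $n$. By (2), we may take the template to be $\mathcal C([t-1])$ or $\mathcal K([kt-1])$. Split these indices accordingly into $I_1$ and $I_2$, and assume $|I_1|/t\to\alpha$. It remains to show that $\alpha\in\{0,1\}$.

*Step 2: the two types cannot mix.* Suppose $0<\alpha<1$. For a suitable $\ell=o(n)$, the following hold.

- For $i\in I_1$, the family $F_i$ contains every set with one vertex in $[t-\ell]$ and $k-1$ vertices in $(t,n-\ell]$. Otherwise, being shifted, it would omit all sets with one vertex in $(t-\ell,t-1]$ and $k-1$ in $(n-\ell,n]$.
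- For $i\in I_2$, the family $F_i$ contains $\binom{[kt-\ell]}k$. Otherwise it would omit all $k$-subsets of $(kt-\ell,kt-1]$.

Indeed, either failure omits $\Omega(\ell^k)$ template edges, which is impossible if $\ell/n\to0$ slowly enough.

Put $\lambda=(k-1)x/(1-x)<1$ and $\zeta=\alpha(1-\lambda)$. Choose random edges as follows.

- For $i\in I_1$, take a uniform vertex of $(L,t-\ell]$ and a uniform $(k-1)$-subset of $(t,n-\ell]$.
- For $i\in I_2$, take a uniform $k$-subset of $(L,kt-\ell]$ with probability $1-\zeta$, and a uniform $k$-subset of $(t,kt-\ell]$ otherwise.
- For the remaining $o(t)$ indices, use $\mu_i$.

A vertex $v\le t$ has load at most $\alpha+(1-\alpha)(1-\zeta)+o(1)<1$. A vertex $v>t$ has load at most
$$\alpha\lambda+(1-\alpha)\Bigl(1+\frac{\zeta}{k-1}\Bigr)+o(1)\le1-\zeta+\frac\zeta{k-1}+o(1)<1.$$
This contradicts Lemma 6. ∎

**Corollary 8.** *Suppose a non-trivial system satisfies (4) and has no rainbow matching. Then, along a subsequence, there is such a system with the same family sizes that is close to a template.*

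*Proof.* Keep applying simultaneous shifts that change the system and leave it non-trivial. The sum of all elements of all edges decreases, so the process stops.

If the final system is shifted, apply Proposition 7. Otherwise, one more shift would put all its families inside one template $T$. A shift moves at most $n^{k-1}$ edges of each family, so $|F_i\setminus T|\le n^{k-1}$. Since $|T|\le M(n,t)$, condition (4) gives $|F_i\triangle T|=o(n^k)$ uniformly in $i$. ∎

## 5. Systems close to a template

In this section the system satisfies (4) and is close to a template $T$. It need not be shifted. Since $|T|=M(n,t)-o(n^k)$, there are two cases.

- **Cover case:** $T=\mathcal C(S)$ and $x\le\beta<1/k$. Put $P=V\setminus S$.
- **Clique case:** $T=\mathcal K(U)$ and $x\ge\beta$. Put $P=U$.

In the clique case, put $\theta=1/x-k$ and $D=\binom{kt}k=t\binom{kt-1}{k-1}$. By (1), $0\le\theta<\frac12$. We have $n/(kt)\to1+\theta/k$, and
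$$(1+\theta/k)^k-1\le e^\theta-1\le2\theta<1. \tag{5}$$

As in [7, 13], we encode the system as a $(k+1)$-graph
$$H=\{(i,e):e\in F_i\}.$$
Its *nodes* are the $t$ indices and the $n$ vertices, and its members are called *labelled edges*. Two nodes lie together in at most $n^{k-1}$ labelled edges.

Choose $\delta\to0$ with $\delta\ge n^{-1/2}$ and $\sum_i|F_i\triangle T|\le\delta^2n^{k+1}$. Put $\eta=\sqrt\delta$.

A node is *bad* if it lies in more than $\delta n^k$ pairs $(i,e)$ with $e\in F_i\triangle T$, and *good* otherwise. There are at most $(k+1)\delta n$ bad nodes.

A vertex $v$ is *heavy* if at least $\eta n^k$ labelled edges $(i,e)$ satisfy $v\in e$ and $e\setminus\{v\}\subseteq P$. Let $Q$ be the set of heavy vertices. A good vertex is heavy exactly when it belongs to $S$ (cover case) or to $U$ (clique case). Thus, respectively,
$$|Q\triangle S|=O(\delta n)\qquad\text{or}\qquad|Q\triangle U|=O(\delta n). \tag{6}$$

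Call an edge *ordinary* if it has at most one vertex in $S$ (cover case) or lies inside $U$ (clique case). Every $F_i$ has $\Omega(n^k)$ ordinary edges, even if $i$ is bad. To see this, subtract the number of non-ordinary $k$-sets from the bound in (4). In the cover case this leaves at least $(t-1)\binom{n-t+1}{k-1}-o(n^k)$. In the clique case it leaves at least $(1-2\theta-o(1))D$, by (5).

**Greedy principle.** *Let $R$ and $Z$ be disjoint sets of $O(\delta n)$ nodes. Suppose each $u\in R$ is assigned at least $\eta n^k/2$ labelled edges containing $u$. Then we can choose one assigned edge for each $u$, so that the chosen edges are pairwise disjoint and avoid $Z$.*

Indeed, choose the edges one at a time, avoiding $Z$, $R\setminus\{u\}$ and all earlier edges. This excludes only $O(\delta n^k)=o(\eta n^k)$ choices.

**Lemma 9 (completion).** *Let $I$ be a set of $t-O(\delta n)$ indices and let $Y\subseteq Q$.*

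*(a) In the cover case, suppose $|Y|=|I|$, and let $Z\subseteq V\setminus Y$ have size $O(\delta n)$. Then $(F_i)_{i\in I}$ has a rainbow matching avoiding $Z$.*

*(b) In the clique case, suppose $|Y|=k|I|$. Then $(F_i)_{i\in I}$ has a rainbow matching with union $Y$.*

*Proof.* Let $R$ be the set of bad nodes in $I\cup Y$. Assign to each index in $R$ its ordinary edges. Assign to each vertex in $R$ the labelled edges that make it heavy. Apply the greedy principle, avoiding the indices outside $I$, and also avoiding $Z$ in (a) or $U\setminus Y$ in (b).

Each chosen edge contains exactly one node of $R$. There remain $p=t-O(\delta n)$ unused indices in $I$, all good.

(a) Every vertex of $Y\setminus S$ is bad, so each chosen edge contains at most one vertex of $Y$. Hence at least $p$ vertices of $Y$ remain, and they are good and lie in $S$. Since $x<1/k$, at least $(k-1)p$ good vertices of $P\setminus Z$ also remain.

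Form $k+1$ parts of size $p$: the unused indices, one part from the remaining vertices of $Y$, and $k-1$ parts from those of $P\setminus Z$. The vertices of every transversal form an edge of $T$, and all the nodes are good. Lemma 4 completes the matching.

(b) All chosen edges lie inside $Y$. The remaining $kp$ vertices of $Y$ are good and lie in $U$. Split them into $k$ equal parts and apply Lemma 4, with the unused indices as the last part. ∎

The next two lemmas give lower bounds on $|Q|$.

**Lemma 10.** *In the cover case, suppose there is no rainbow matching and $|F_i|\ge b(n,t-2)$ for all $i$. Then $|Q|\ge t-2$.*

*Proof.* Suppose $m=t-|Q|\ge3$. By (6), $m=O(\delta n)$. The number of edges of each $F_i$ avoiding $Q$ is at least
$$b(n,t-2)-b(n,t-m)\ge(m-2)\binom{n-t+2}{k-1}=\Omega(mn^{k-1}).$$
A vertex outside $Q$ lies in at most $\eta n^k+|S\setminus Q|\,n^{k-1}=o(n^k)$ labelled edges avoiding $Q$.

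We can therefore greedily choose $m$ disjoint labelled edges avoiding $Q$. At each step the unused indices supply $\Omega(mn^k)$ candidates, while the used vertices exclude $o(mn^k)$. Lemma 9(a) with $Y=Q$ extends these edges to a rainbow matching, a contradiction. ∎

In the clique case, define the *gain* of an edge $e$ to be $|e\setminus Q|$. Suppose $j=O(\delta n)$ disjoint edges have total gain at least $kt-|Q|$. They leave at least $k(t-j)$ vertices of $Q$ uncovered, so Lemma 9(b) supplies the other $t-j$ edges. The next lemma finds edges of large total gain.

**Lemma 11 (gain).** *In the clique case, let $d$ be an integer with $1\le d=O(\delta n)$, and suppose $|F_i|\ge\binom{|Q|+d}k$ for all $i$. Then there is a set $R_0\subseteq V\setminus Q$ with $|R_0|\le d+1$ and the following property. For every $Z\subseteq V\setminus(Q\cup R_0)$ with $|Z|\le k$, some matching of at most $2d+1$ labelled edges avoids $Z$ and has total gain at least $2d+1$.*

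*Proof.* Let $H_1$ consist of the labelled edges of gain $1$, and $H_2$ of those of gain at least $2$. Put $H'=H_1\cup H_2$ and $q=|Q|=(1+o(1))kt$. Then
$$|H'|\ge td\binom q{k-1}=(1-o(1))\,dD. \tag{7}$$

We have the following upper bounds on degrees.

| Node | Degree in $H_1$ | Degree in $H'$ |
|---|---|---|
| index | $(n-q)\binom q{k-1}$ | $\binom nk-\binom qk$ |
| vertex in $Q$ | $t(n-q)\binom{q-1}{k-2}$ | $t\left[\binom{n-1}{k-1}-\binom{q-1}{k-1}\right]$ |
| vertex outside $Q$ | $2\eta n^k$ | $t\left[\binom{n-1}{k-1}-\binom q{k-1}\right]+2\eta n^k$ |

For the last row, a vertex that is not heavy has $H_1$-degree at most $\eta n^k+|Q\setminus U|\,n^{k-1}\le2\eta n^k$. Since $n-q=(\theta+o(1))t$, all $H_1$-degrees are at most $(\theta+o(1))D$. By (5), all $H'$-degrees are at most $(2\theta+o(1))D$.

Give each node $u$ the weight
$$w(u)=\begin{cases}2,&\deg_{H_2}(u)>2\eta n^k,\\ 1,&\deg_{H_2}(u)\le2\eta n^k<\deg_{H_1}(u),\\ 0,&\text{otherwise.}\end{cases}$$
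Then, uniformly in $u$,
$$\deg_{H'}(u)\le(\theta w(u)+o(1))D. \tag{8}$$

If the total weight is at least $2d+1$, let $R$ be a minimal set of nodes of weight at least $2d+1$. Otherwise let $R$ consist of all nodes of positive weight. In both cases $w(R)\le2d+2$. Vertices outside $Q$ have weight $0$ or $2$, so $R_0=R\cap(V\setminus Q)$ has at most $d+1$ elements. Any $Z$ as in the statement is disjoint from $R$.

In the first case, assign to each $u\in R$ its edges in $H_{w(u)}$. The greedy principle gives a matching of $|R|\le2d+1$ labelled edges that avoids $Z$ and has total gain at least $w(R)$.

In the second case, $|R|\le w(R)\le2d$. By (7) and (8), at least
$$(1-2\theta-o(1))\,dD=\Omega(dn^k)$$
members of $H'$ avoid $R$. Every node outside $R$ has $H'$-degree at most $4\eta n^k=o(n^k)$. So we can greedily choose $2d+1$ disjoint members of $H'$ avoiding $R\cup Z$. Each has gain at least $1$. ∎

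**Remark 12.** Lemmas 9 and 11 remain true, with the same $Q$ and $R_0$, if up to $k+1$ prescribed $k$-sets may not be used. Forbidding them removes only $O(n)=o(\delta n^k)$ labelled edges, which affects neither the greedy choices nor the use of Lemma 4.

## 6. Proofs of Theorems 1 and 2

### Proof of Theorem 2

Suppose there are counterexamples with $n\to\infty$. By Lemma 5, we may assume $t/n\to x>0$. Since $\max\{g,h\}\ge M(n,t)-O(n^{k-1})$, condition (4) holds. By Corollary 8, we may assume that the counterexamples are close to a template.

**Cover case.** We have $|F_i|>h(n,t)\ge b(n,t-2)$. By Lemma 10, there is $X\subseteq Q$ with $|X|=t-2$. Put $m=n-t+2$ and
$$G_i=\{e\in F_i:e\cap X=\varnothing\}.$$
By (3), $|G_i|>h(m,2)$.

The $G_i$ are pairwise cross-intersecting. Indeed, suppose $e\in G_i$ and $f\in G_j$ are disjoint, with $i\ne j$. Then Lemma 9(a), with $Y=X$ and $Z=e\cup f$, completes a rainbow matching.

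By Theorem B, for any $i\ne j$ some vertex lies in all edges of $G_i\cup G_j$. Since $|G_i|>\binom{m-2}{k-2}$, at most one vertex lies in all edges of $G_i$. So the same vertex $v$ serves for every pair. All the $F_i$ therefore lie in $\mathcal C(X\cup\{v\})$, contrary to non-triviality.

**Clique case.** We have $|F_i|>g(n,t)\ge\binom{kt-2}k$. Suppose $|Q|=kt-2-d$ with $d\ge1$. By (6), $d=O(\delta n)$. Lemma 11 gives a matching of total gain at least
$$2d+1\ge d+2=kt-|Q|,$$
and Lemma 9(b) extends it to a rainbow matching. This is impossible, so there is $X\subseteq Q$ with $|X|=kt-2$.

For $v\notin X$, define the link
$$A_i(v)=\Bigl\{a\in\binom X{k-1}:a\cup\{v\}\in F_i\Bigr\}.$$
Lemma 9(b) has two consequences.

1. No edge of any $F_i$ has two or more vertices outside $X$. Such an edge would leave at least $k(t-1)$ vertices of $X$ uncovered.
2. If $i\ne j$ and $u\ne v$, then $A_i(u)$ and $A_j(v)$ are cross-intersecting. Otherwise two disjoint labelled edges would leave $k(t-2)$ vertices of $X$ uncovered.

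The system is non-trivial, so there are distinct $v_1,v_2\notin X$ and indices $i_1,i_2$, possibly equal, such that $A_{i_1}(v_1)$ and $A_{i_2}(v_2)$ are non-empty.

Put $r=|V\setminus X|=n-kt+2$. Since $\theta<\frac12$, we can choose a set $J$ of $r$ indices different from $i_1$ and $i_2$. Every $v\notin X$ differs from $v_1$ or from $v_2$. By the second consequence, for $j\in J$ all members of $A_j(v)$ meet one fixed $(k-1)$-subset of $X$. Hence
$$|A_j(v)|\le\binom{kt-2}{k-1}-\binom{kt-k-1}{k-1}. \tag{9}$$

For every bijection $\pi:V\setminus X\to J$, the links $A_{\pi(v)}(v)$ are pairwise cross-intersecting. Therefore
$$\sum_{v\notin X}|A_{\pi(v)}(v)|\le g(n,t)-\binom{kt-2}k.$$
This follows from Theorem C, applied to the non-empty links, if there are at least two of them. Otherwise it follows from (9).

Averaging over $\pi$ gives some $j\in J$ with $\sum_{v\notin X}|A_j(v)|\le g(n,t)-\binom{kt-2}k$. By the first consequence, $|F_j|\le g(n,t)$, a contradiction. ∎

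### Proof of Theorem 1

It suffices to show that $\max\{g,h\}<M(n,t)$ for large $n$. Theorem 2 then puts a system without a rainbow matching inside one template, and the sizes force equality.

Clearly $h(n,t)<b(n,t-1)$. For $g$, we may assume $t/n\to x\in[0,1/k]$. Note that $g(n,t)\le\binom{kt-1}k+O(nt^{k-2})$.

- If $x=0$, then $g=o(tn^{k-1})$, whereas $b(n,t-1)=\Omega(tn^{k-1})$.
- If $0<x<\beta$, then $b(n,t-1)-\binom{kt-1}k=\Omega(n^k)$, so $g<b(n,t-1)$.
- If $x\ge\beta$, then $n-kt+2\le t/2$ for large $n$, by (1). Both terms in the maximum defining $g$ are then less than $\binom{kt-2}{k-1}$, so $g<\binom{kt-1}k$. ∎

## 7. Proof of Theorem 3

Call a matching *polychromatic* if its edges have distinct colours. By Theorem 1, the Turán number of a matching of size $t-1$ is $M(n,t-1)$.

### Lower bounds

Give distinct colours to the edges of a largest family with no matching of size $t-1$. Give one further colour to all other $k$-sets. This uses $M(n,t-1)+1$ colours and has no polychromatic $t$-matching.

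If $n=kt$ is large, then $M(n,t-1)=\binom{kt-k-1}k$. Fix a $(k+1)$-set $W$ and give distinct colours to the $k$-sets avoiding it. Colour every other $k$-set by its trace on $W$, using $c_k$ new colours as in the definition of $c_k$. The non-empty traces of a perfect matching partition $W$, so two of its edges share a colour.

### Upper bounds

Suppose there are colourings, with $n\to\infty$, that use the number of colours stated in the theorem and have no polychromatic $t$-matching. By the result of Frankl and Kupavskii quoted in Section 1, $n<2kt$. So we may assume $t/n\to x>0$.

Let $G$ contain one edge of each colour. Then $\nu(G)<t$ and
$$|G|\ge M(n,t-1)+2=M(n,t)-O(n^{k-1}).$$
By Theorem A, Section 5 applies to the system $F_1=\dots=F_t=G$.

Every matching in $G$ is polychromatic. When we extend a few prescribed edges below, we forbid the edges of $G$ that have their colours, as Remark 12 allows.

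**Cover case.** By Lemma 10, there is $X\subseteq Q$ with $|X|=t-2$. Since $|G|\ge b(n,t-2)+2$, at least two colours appear on $\binom{V\setminus X}k$.

The disjointness graph on these $k$-sets is connected, because $|V\setminus X|>2k$. So two disjoint sets $e,f\subseteq V\setminus X$ have different colours. Lemma 9(a) extends them to a polychromatic $t$-matching, a contradiction.

**Clique case.** We have $|G|\ge\binom{kt-k-1}k$. Suppose $|Q|=kt-k-1-d$ with $d\ge1$, and take $R_0$ from Lemma 11. Since $|V\setminus Q|\ge d+k+1$, there is a $k$-set $f\subseteq V\setminus(Q\cup R_0)$.

Apply Lemma 11 with $Z=f$ and add $f$ to the resulting matching. This gives a polychromatic matching of total gain at least $2d+1+k\ge kt-|Q|$. Lemma 9(b) extends it to size $t$, a contradiction.

Hence there is $X\subseteq Q$ with $|X|=kt-k-1$. Put $W=V\setminus X$. We claim:

$(*)$ *Disjoint $k$-sets $e,f$ with $|e\cap W|+|f\cap W|\ge k+1$ have the same colour.*

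Such sets leave at least $k(t-2)$ vertices of $X$ uncovered. If their colours differed, Lemma 9(b) would extend them to a polychromatic $t$-matching. This proves $(*)$.

*Suppose $n>kt$,* so that $|W|\ge k+2$. Let $e$ have trace $A=e\cap W$, where $1\le|A|<k$. Choose $v\in W\setminus A$ and a $k$-set $e'$ with trace $A\cup\{v\}$. There is a $k$-set $f$ disjoint from $e\cup e'$ with $|f\cap W|=k+1-|A|$. By $(*)$, the sets $e,f,e'$ have the same colour. Iterating, every $k$-set meeting $W$ has the colour of some $k$-subset of $W$.

Now take two $k$-subsets of $W$ that share $k-1$ vertices. Both are disjoint from some $k$-set meeting $W$, so they have the same colour by $(*)$. It follows that all $k$-sets meeting $W$ have one colour. The total number of colours is then at most
$$\binom{|X|}k+1\le M(n,t-1)+1,$$
a contradiction.

*Suppose $n=kt$,* so that $|W|=k+1$. Two $k$-sets with the same non-empty trace $A$ are both disjoint from some $k$-set with trace $W\setminus A$. By $(*)$, the colour of a $k$-set meeting $W$ depends only on its trace.

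Suppose $W$ has a partition into $j\ge2$ traces of distinct colours. Extend them to disjoint $k$-sets using vertices of $X$. Exactly $k(t-j)$ vertices of $X$ remain, so Lemma 9(b) gives a polychromatic perfect matching. Hence no such partition exists, and the traces carry at most $c_k$ colours. The total number of colours is at most $M(n,t-1)+c_k$, a contradiction. ∎
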